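\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, amscd, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Knaster's problem for $(Z_2)^k$-orbits]{Knaster's problem for $(Z_2)^k$-orbits:\\ a short proof of Karasev's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karasev's Knaster-type theorem for even functions and orbits of $(Z_2)^k$ in $S^{2^k-1}$. It uses the Gysin sequence, the field with $2^k$ elements, and a rotation through the angle $\pi/4$, and needs no spectral sequences or invariant theory. For odd functions the method applies to any $2^k$ points of $S^{2^k-1}$.
\end{abstract}

\maketitle

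\section{Introduction}

The following question goes back to Knaster~\cite{kna1947}.

\begin{con}[Knaster]
\label{knaster}
Any $d$ points of the sphere $S^{d-1}$ can be moved, by one rotation, into a level set of a prescribed continuous function $f:S^{d-1}\to\mathbb R$.
\end{con}

This fails for large $d$, as was shown by Kashin and Szarek~\cite{kasha2003}, see also~\cite{hiri2005}. It holds for $d=3$~\cite{floyd1955}, for orthonormal bases~\cite{yayu1950}, and for orbits of $(Z_p)^k$ in its regular representation when $p$ is an odd prime~\cite{vol1992}. For $p=2$ Karasev proved the following.

\begin{thm}[{\cite[Theorem~1]{kar2009}}]
\label{even}
Let $G=(Z_2)^k$ with $k\ge 2$, and put $q=2^k$. Let $H\subset G$ be a subgroup of index two and let $\sigma\in G\setminus H$. Equip $\mathbb R[G]$ with any $G$-invariant scalar product, and let $S$ be the unit sphere. Assume that the orbit $Gx$ of a point $x\in S$ is a basis of $\mathbb R[G]$, and that $Hx\perp H\sigma x$.

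Then every even continuous function $f:S\to\mathbb R$ is constant on $\rho(Gx)$ for some $\rho\in SO(q)$.
\end{thm}

The purpose of this note is to give a simpler proof of this theorem. We split the $q-1$ equations for $\rho$ into two parts. The first $q-2$ equations say that $f$ is constant on each of the halves $\rho(Hx)$ and $\rho(H\sigma x)$. They involve only the group $G$, and their Euler class is shown to be nonzero by evaluating it in the field $\mathbb F_q$. The last equation says that the two constants agree. It requires no calculation: we rotate one half of the orbit through the angle $\pi/4$ towards the other, and use this motion as a homotopy.

In~\cite[Theorem~2]{kar2009} the same statement is proved for odd $f$. One of our lemmas gives this at once, with no symmetry assumption on the points.

\begin{thm}
\label{odd}
If $d=2^k$, $k\ge 1$, then Conjecture~\ref{knaster} holds for every odd continuous function and any $d$ points of $S^{d-1}$.
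\end{thm}

\section{Related results}

The only earlier proof of Theorem~\ref{even} known to us is the one in~\cite{kar2009}. It compares the spectral sequences of three groups acting on $SO(q)$, one of them non-commutative. Their differentials are found from Borel's transgression theorem~\cite{bor1953}, and the results of Dickson and M\`ui~\cite{dic1911,mui1975} are used to see that a certain class is outside a certain ideal. None of these tools is needed below.

We keep the setting of~\cite{kar2009}: the test map $\phi$, the involution $\tau$, and the group $G'$ generated by $G$ and $\tau$. It is also observed there that $H$ and $\tau$ generate a second copy of the regular representation. The change of basis used to see this is, in essence, our rotation through $\pi/4$. The new step is to join this rotation to the identity. The problem then reduces to a statement about $G$ alone, one degree lower (Lemma~\ref{euler-nz}).

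That statement can be extracted from the spectral sequence calculations of~\cite{kar2009} and of Karasev and Volovikov~\cite{karvol2009}, which build on~\cite{vol1992}; we only supply an elementary proof. Adding the vectors of a frame one by one and applying the Gysin sequence is a standard method, used for instance by Crabb~\cite{crabb2022} for other actions of $(Z_2)^k$ on Stiefel manifolds. The two polynomial identities in the proof of Lemma~\ref{euler-nz} are classical, compare~\cite{dic1911}. The cohomological fact behind Theorem~\ref{odd} is also known, from the cohomology of the projective orthogonal groups~\cite{babr1965}.

The applications in~\cite{kar2009} to inscribed crosspolytopes and to partitions of measures depend on the nonvanishing of an Euler class, and not just on the statement of Theorem~\ref{even}. We obtain this nonvanishing too, see~\eqref{main} below.

\section{Equivariant cohomology of $SO(q)$}
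\label{eq-cohomology}

All cohomology has coefficients in $Z_2$. We use the following textbook facts on vector bundles~\cite{milsta1974}. The Euler class $e(\xi)=w_m(\xi)$ of a vector bundle $\xi$ of rank $m$ over $B$ is its top Stiefel--Whitney class. It is multiplicative under direct sums, and is zero if $\xi$ has a nowhere vanishing section. The unit sphere bundle $p:S(\xi)\to B$ has the exact \emph{Gysin sequence}, natural with respect to pullbacks:
\begin{equation}
\label{gysin}
H^{n-m}(B)\xrightarrow{e(\xi)} H^n(B)\xrightarrow{p^*} H^n(S(\xi))\xrightarrow{\delta} H^{n-m+1}(B)\xrightarrow{e(\xi)} H^{n+1}(B).
\end{equation}

For a finite group $\Gamma$ and a $\Gamma$-space $X$ we write $H^*_\Gamma(X)=H^*((X\times E\Gamma)/\Gamma)$ and $A_\Gamma=H_\Gamma^*(\pt)$. A real representation $V$ of $\Gamma$ has classes $w_m(V)$ and $e(V)$ in $A_\Gamma$, and we keep the same names for their images in $H^*_\Gamma(X)$. If $e(V)\ne 0$ in $H^*_\Gamma(X)$, then every equivariant map $X\to V$ has a zero. For $G=(Z_2)^k$ the ring $A_G$ is the polynomial ring on a basis of the $k$-dimensional $Z_2$-space $A_G^1$. The class $w_1$ is a bijection from the one-dimensional representations of $G$ to $A_G^1$, and takes the trivial one to $0$.

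A finite subgroup $\Gamma\subset SO(q)$ will act on $SO(q)$ by $\gamma\cdot\rho=\rho\gamma^{-1}$. This action is free, so $H^*_\Gamma(SO(q))=H^*(SO(q)/\Gamma)$. We abbreviate $w_m=w_m(\mathbb R^q)\in A_\Gamma$.

\begin{lem}
\label{kernel}
Let $\Gamma\subset SO(q)$ be a finite subgroup with $w_m=0$ for $0<m<q/2$. If a class $u\in A_\Gamma$ of degree $d<q$ vanishes in $H^*_\Gamma(SO(q))$, then $u$ lies in the ideal $(w_1,\ldots,w_d)$.
\end{lem}

\begin{proof}
For $1\le m\le q$ let $X_m$ be the $\Gamma$-space of orthonormal $(q-m)$-frames in $\mathbb R^q$. Then $X_q=\pt$, and the map $\rho\mapsto(\rho^{-1}e_1,\ldots,\rho^{-1}e_{q-1})$, where $e_i$ is the standard basis, identifies $SO(q)$ with $X_1$ equivariantly. The orthogonal complements of the frames form a $\Gamma$-bundle of rank $m$ over $X_m$, whose sphere bundle is $X_{m-1}$ for $m\ge 2$. Its sum with a trivial bundle is $X_m\times\mathbb R^q$, so its Euler class is $w_m$.

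By~\eqref{gysin}, the map $H^n_\Gamma(X_m)\to H^n_\Gamma(X_{m-1})$ is onto for $n<m-1$. Composing these maps, we see that
\begin{equation}
\label{onto}
A_\Gamma^n\to H^n_\Gamma(X_m)\quad\text{is onto for } n<m.
\end{equation}

Suppose that a class $u\in A_\Gamma^d$ vanishes on $X_{m-1}$. By~\eqref{gysin}, its image on $X_m$ is $w_my$ for some $y\in H_\Gamma^{d-m}(X_m)$. If $m<q/2$, then $w_m=0$ and we may take $y=0$. If $m\ge q/2$, then $d-m<m$ and \eqref{onto} applies to $y$. In both cases $u-w_mc_m$ vanishes on $X_m$ for some $c_m\in A_\Gamma^{d-m}$.

Doing this for $m=2,\ldots,q$ in turn, we get $u=\sum_m w_mc_m$ in $A_\Gamma$. For $m>d$ the class $c_m$ has negative degree and is zero.
\end{proof}

\begin{lem}
\label{euler-nz}
Let $q=2^k$, and let $G=(Z_2)^k\subset SO(q)$ act on $\mathbb R^q$ by the regular representation. If $W$ is a representation of $G$ of dimension $q-2$ with no nonzero fixed vector, then $e(W)\ne 0$ in $H^{q-2}(SO(q)/G)$.
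\end{lem}

\begin{proof}
For a linear subspace $E\subseteq A_G^1$ put $P_E(T)=\prod_{v\in E}(T+v)$. The regular representation contains each one-dimensional representation once, so the Whitney sum formula gives
$$
P_{A_G^1}(T)=T^q+w_1T^{q-1}+\dots+w_q.
$$
Only the powers $T^{2^i}$ occur in $P_E$. This is clear for $E=0$. If it holds for $E$, then $P_E$ is additive, and for $a\notin E$
$$
P_{E+\langle a\rangle}(T)=P_E(T)P_E(T+a)=P_E(T)^2+P_E(a)P_E(T),
$$
which gives the inductive step. Hence $w_m=0$ for $0<m<q/2$, and Lemma~\ref{kernel} applies.

Now choose a $Z_2$-linear bijection $A_G^1\to\mathbb F_q$ and extend it to a ring homomorphism $\epsilon:A_G\to\mathbb F_q$. It takes $P_{A_G^1}(T)$ to
$$
\prod_{a\in\mathbb F_q}(T+a)=T^q+T,
$$
so $\epsilon(w_1)=\dots=\epsilon(w_{q-2})=0$. On the other hand, $W$ is a sum of nontrivial one-dimensional representations. Thus $e(W)$ is a product of nonzero elements of $A_G^1$, and $\epsilon(e(W))\ne 0$. Therefore $e(W)\notin(w_1,\ldots,w_{q-2})$, and Lemma~\ref{kernel} completes the proof.
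\end{proof}

\section{Proof of Theorem~\ref{even}}

Identify the Euclidean space $\mathbb R[G]$ with $\mathbb R^q$. Let $\tau$ be the linear map equal to $1$ on the span of $Hx$ and to $-1$ on the span of $H\sigma x$. It is orthogonal, because these spans are orthogonal complements of each other. Since $H$ preserves both spans and $\sigma$ exchanges them,
\begin{equation}
\label{relations}
\tau h=h\tau\quad(h\in H),\qquad \tau\sigma=-\sigma\tau.
\end{equation}
The map $\tau$ and the nontrivial elements of $G$ have determinant $(-1)^{q/2}=1$. They act on the basis $Gx$ by signed permutations, and so generate a finite group $G'\subset SO(q)$. Forgetting the signs gives a homomorphism $\pi:G'\to G$, with $\gamma gx=\pm\pi(\gamma)gx$ for all $\gamma\in G'$ and $g\in G$. It is the identity on $G$, and $\pi(\tau)=1$. The subgroup $K=\pi^{-1}(H)$ has index two in $G'$ and contains $H$ and $\tau$, but not $\sigma$.

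Define the test map
$$
\phi:SO(q)\to\mathbb R[G],\qquad \phi(\rho)=\sum_{g\in G}f(\rho gx)\,g.
$$
As $f$ is even, $\phi(\rho\gamma^{-1})=\pi(\gamma)\phi(\rho)$. So $\phi$ is $G'$-equivariant if $G'$ acts on the target through $\pi$. The target is a sum of invariant subspaces $D\oplus L\oplus W$. Here the line $D$ is spanned by $\sum_{g\in G}g$, the line $L$ is spanned by $\sum_{h\in H}(h-h\sigma)$, and $W$ consists of the elements whose coefficients sum to zero over each coset of $H$. We need a $\rho$ with $\phi(\rho)\in D$, that is, a zero of the projection of $\phi$ to $L\oplus W$. It suffices to prove that
\begin{equation}
\label{main}
e(L)\,e(W)\ne 0\quad\text{in } H^{q-1}(SO(q)/G').
\end{equation}

Consider the natural projections
$$
\begin{CD}
SO(q)/H @>{j}>> SO(q)/K\\
@V{p}VV @VV{p'}V\\
SO(q)/G @>{i}>> SO(q)/G'.
\end{CD}
$$
The stabilizer of a unit vector of $L$ is $K$ in $G'$ and $H$ in $G$. So the double cover $p'$ is the sphere bundle of the line bundle associated with $L$, and $p$ is its pullback by $i$.

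\begin{lem}
\label{turn}
The map $j$ is homotopic to $s\circ p$ for some map $s:SO(q)/G\to SO(q)/K$.
\end{lem}

\begin{proof}
By~\eqref{relations}, the orthogonal map $\sigma\tau$ has square $-1$ and commutes with $H$. Hence
$$
R_t=\cos t+(\sin t)\,\sigma\tau
$$
is a path in $SO(q)$ commuting with $H$, and $j_t(\rho H)=\rho R_tK$ is a well-defined homotopy with $j_0=j$. For $R=R_{\pi/4}$ we have
$$
\sigma R=\frac{\sigma+\tau}{\sqrt2}=R\tau.
$$
Since $\tau\in K$, it follows that $\rho\sigma RK=\rho RK$. Thus $j_{\pi/4}(\rho H)$ depends only on the coset $\rho G$.
\end{proof}

Suppose that \eqref{main} fails. The Gysin sequence of $p'$ then gives a class $u\in H^{q-2}(SO(q)/K)$ with $e(W)=\delta u$. Using naturality, Lemma~\ref{turn}, and the exactness of the Gysin sequence of $p$, in this order, we obtain
$$
i^*e(W)=\delta j^*u=\delta p^*s^*u=0\quad\text{in } H^{q-2}(SO(q)/G).
$$
But $W$ has dimension $q-2$, and it has no nonzero $G$-fixed vector, because all $G$-fixed vectors of $\mathbb R[G]$ lie in $D$. This contradicts Lemma~\ref{euler-nz}, and the theorem is proved.\qed

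\begin{rem}
The following informal picture is not needed for the proof, but explains it. Let $Z\subset SO(q)$ be the set of rotations that make $f$ constant on each half of the orbit, and think of it as a manifold. If the two constants never agreed, $Z$ would split into parts $Z_+$ and $Z_-$, exchanged by $\sigma$ and preserved by $\tau$. Then $Z_+/H$ would map bijectively onto the cycle $Z/G\subset SO(q)/G$, which is nonzero in homology by Lemma~\ref{euler-nz}. The rotation through $\pi/4$ turns $\tau$ into $\sigma$. It therefore deforms this cycle into one that is covered twice, and such a cycle is zero modulo $2$.
\end{rem}

\section{Proof of Theorem~\ref{odd}}

Put $q=2^k$, let $x_1,\ldots,x_q$ be the points, and take $\Gamma=\{\pm1\}\subset SO(q)$, so that $A_\Gamma=Z_2[t]$. Then $w(\mathbb R^q)=(1+t)^q=1+t^q$, that is, $w_1=\dots=w_{q-1}=0$. By Lemma~\ref{kernel}, $t^{q-1}\ne 0$ in $H^*_\Gamma(SO(q))$. This is the Euler class of $\mathbb R^{q-1}$ with the antipodal action. Since $f$ is odd, the map
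$$
SO(q)\to\mathbb R^{q-1},\qquad \rho\mapsto\bigl(f(\rho x_i)-f(\rho x_q)\bigr)_{i=1}^{q-1}
$$
is equivariant for this action, and so it has a zero.\qed

\begin{thebibliography}{99}

\bibitem{babr1965}
P.F.~Baum, W.~Browder. The cohomology of quotients of classical groups. Topology, 3, 1965, 305--336.

\bibitem{bor1953}
A.~Borel. Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts. Ann. of Math., 57, 1953, 115--207.

\bibitem{crabb2022}
M.C.~Crabb. Borsuk--Ulam theorems for elementary abelian $2$-groups. arXiv:2201.09564, 2022.

\bibitem{dic1911}
L.E.~Dickson. A fundamental system of invariants of the general modular linear group with a solution of the form problem. Trans. Amer. Math. Soc., 12, 1911, 75--98.

\bibitem{floyd1955}
E.E.~Floyd. Real-valued mappings of spheres. Proc. Amer. Math. Soc., 6, 1955, 957--959.

\bibitem{hiri2005}
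A.~Hinrichs, C.~Richter. The Knaster problem: more counterexamples. Israel J. Math., 145, 2005, 311--324.

\bibitem{kar2009}
R.N.~Karasev. Knaster's problem for $(Z_2)^k$-symmetric subsets of the sphere $S^{2^k-1}$. arXiv:0908.3097, 2009.

\bibitem{karvol2009}
R.N.~Karasev, A.Yu.~Volovikov. Knaster's problem for almost $(Z_p)^k$-orbits. arXiv:0905.2047, 2009.

\bibitem{kasha2003}
B.S.~Kashin, S.J.~Szarek. The Knaster problem and the geometry of high-dimensional cubes. C. R. Math. Acad. Sci. Paris, 336, 2003, 931--936.

\bibitem{kna1947}
B.~Knaster. Probl\`eme 4. Colloq. Math., 1, 1947, 30--31.

\bibitem{milsta1974}
J.~Milnor, J.~Stasheff. Characteristic classes. Princeton University Press, 1974.

\bibitem{mui1975}
H.~M\`ui. Modular invariant theory and cohomology algebras of symmetric groups. J. Fac. Sci. Univ. Tokyo, Sect. IA Math., 22, 1975, 319--369.

\bibitem{vol1992}
A.Yu.~Volovikov. A theorem of Bourgin--Yang type for $\mathbb Z_p^n$-action. Mat. Sbornik, 183(7), 1992, 115--144.

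\bibitem{yayu1950}
H.~Yamabe, Z.~Yujob\^o. On the continuous function defined on a sphere. Osaka Math. J., 2, 1950, 19--22.

\end{thebibliography}

\end{document}
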